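\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{propositionalpha}[theoremalpha]{Proposition}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Stable ACM bundles on an algebraic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
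\maketitle

\section*{Introduction}

In this note we determine which smooth arithmetically Cohen--Macaulay surfaces carry stable vector bundles of large rank without intermediate cohomology.

Let $X \subseteq \PP^n$ be a smooth non-degenerate projective variety over an algebraically closed field $k$ of any characteristic, and let $H$ be a hyperplane section. A vector bundle $E$ on $X$ is \textit{arithmetically Cohen--Macaulay} (ACM) if
\[ H^i\big(X, E(mH)\big) = 0 \quad \text{for all } m \in \ZZ \text{ and } 0 < i < \dim X, \]
and $X$ is called ACM if its homogeneous coordinate ring is Cohen--Macaulay. ACM bundles correspond to graded maximal Cohen--Macaulay modules over this ring, and much work has gone into measuring how many of them there are. The ACM varieties having only finitely many indecomposable ACM bundles up to twist were listed by Eisenbud and Herzog \cite{EH}. Faenzi and Pons-Llopis \cite{FP} proved that, with a few further exceptions, all the others carry arbitrarily large families of indecomposable ACM bundles. Other families on surfaces appear in \cite{BH} and \cite{BHP}.

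Much less is known if one asks that the bundles be stable. Casanellas and Hartshorne \cite{CH} found stable ACM bundles of every rank on a cubic surface. Their examples are Ulrich bundles, meaning that the direct image under a finite linear projection to $\PP^{\dim X}$ is trivial. Most later work has also gone through Ulrich bundles, which have been constructed for instance on del Pezzo surfaces \cite{CKM}, on $K3$ surfaces \cite{AFO}, \cite{Fa}, and for sufficiently positive embeddings of a complex surface \cite{CoH}. (See also \cite{MAD} for stable ACM bundles on some irregular varieties.) Faenzi and Pons-Llopis conjectured that every variety of dimension at least two which is not of minimal degree is strictly Ulrich wild \cite[Conjecture 1]{FP}. But Anghel \cite{An1}, \cite{An2} has recently found polarized surfaces with no Ulrich bundles, and in fact with no ACM bundles at all.

We show here that stable ACM bundles of every large rank exist as soon as the structure sheaf is ACM, except on the surfaces of minimal degree $n-1$. No Ulrich bundle on the surface is needed.

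\begin{theoremalpha}\label{ThmA}
Let $X \subseteq \PP^n$ be a smooth linearly normal surface of degree $d \ge n$ such that $H^1(X, \OO_X(mH)) = 0$ for all $m \in \ZZ$. Then $X$ carries slope stable ACM bundles of every rank $r \ge 3d^3$. They fill out a locus of dimension at least $r^2/(2d^3)$ in the moduli space of stable bundles on $X$.
\end{theoremalpha}

\noindent Here degrees and slopes are computed with respect to $H$. Thus $\mu(E) = (c_1(E) \cdot H)/\rk E$, and $E$ is stable if $\mu(F) < \mu(E)$ whenever $F \subseteq E$ and $0 < \rk F < \rk E$. Quadratic growth in $r$ is the most one can have (Remark \ref{Rmk.Growth}).

The surfaces of minimal degree really are exceptions, although most of them carry arbitrarily large families of indecomposable ACM bundles. This leads to a classification.

\begin{corollaryalpha}\label{CorB}
A smooth ACM surface carries stable ACM bundles of arbitrarily large rank if and only if it is not of minimal degree. In this case it is strictly Cohen--Macaulay wild.
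\end{corollaryalpha}

\noindent For the last assertion one must embed the representations of the Kronecker quiver with three arrows, exactly and fully faithfully, in the category of ACM sheaves (see \cite[\S 2.2]{FP}). This property lies between the wildness proved in \cite{FP} and the conjecture made there.

In higher dimensions we have only a conditional statement.

\begin{propositionalpha}\label{PropC}
Let $X$ be a smooth ACM variety of dimension at least two which is not of minimal degree. If $X$ carries an Ulrich bundle, then it carries stable ACM bundles of arbitrarily large rank.
\end{propositionalpha}

The building blocks for Theorem \ref{ThmA} are kernels of evaluation maps of line bundles on curves, as in \cite{La} and \cite{FP}. We study their subsheaves by a technique of Ein, Lazarsfeld and Mustopa \cite{ELM}: one restricts to curves moving through fixed general points, and compares the fibres at those points. The simplest case shows how this works. Let $D \subseteq X$ be a smooth irreducible curve, let $A$ be a line bundle on $D$ such that $A(-H)$ has no cohomology, and consider
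\[ 0 \lra M \lra H^0(A) \otimes \OO_X \lra A \lra 0. \]
Then $M$ is an ACM bundle of rank $D \cdot H$ and slope $-1$. Suppose that $F \subseteq M$ has slope $\ge -1$. A general hyperplane section $C$ has positive genus, and an inequality of Clifford type on $C$ shows that the subspace $F(x) \subseteq H^0(A)$ does not change as $x$ moves along $C$. The curves $C$ through a given point cover $X$, so $F(x)$ is a constant subspace $W$. But then $F \to W \otimes \OO_X$ drops rank along $D$. Hence $\deg F \le -D \cdot H$, and $F$ must have full rank.

This argument only reaches ranks that are degrees of curves. To get all large ranks we lower the degree of $A$ by one, and show that the resulting kernel is stable with a wide margin. The margin lets us form stable extensions of the two kinds of kernels.

Theorem \ref{ThmA} is proved in Section 1. Section 2 contains the proofs of Corollary \ref{CorB} and Proposition \ref{PropC}, together with a few questions.

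\section{Proof of Theorem A}

Throughout this section $X$ is as in Theorem \ref{ThmA}. Let $g$ be the genus of a general hyperplane section $C$. Since $H^1(\OO_X) = 0$ we have $h^0(\OO_C(H)) = n \le d$. Hence $g \ge 1$, and in particular $d \ge n \ge 3$. For a torsion-free sheaf $F$ on $X$ put
\[ \eps(F) \ = \ -\deg F - \rk F. \]
This integer is additive in exact sequences, and $\mu(F) = -1 - \eps(F)/\rk F$.

We first construct the kernels. Let $D \in |eH|$ be a smooth curve, with $e \ge 1$. Its genus $g_D$ satisfies
\begin{equation}\label{Eq.Genus}
2g_D - 2 \ = \ e^2d + e(2g-2-d) \ \ge \ (e-1)ed.
\end{equation}
Fix $i \in \{0,1\}$, and let $A$ be a general line bundle on $D$ with $\chi(A) = ed - i$. Then
\[ H^0\big(A(-H)\big) \ = \ H^1(A) \ = \ 0, \]
and $V = H^0(A)$ has dimension $ed - i$.

The graded module $\bigoplus_m H^0(A(mH))$ is generated by $V$. If $i = 0$ this holds because $A$ is $0$-regular. If $i = 1$ then $A$ is $1$-regular, so we need only see that $V \otimes H^0(\OO_X(H)) \to H^0(A(H))$ is onto. Let $Z$ be a reduced hyperplane section of $D$. It suffices to check surjectivity onto $H^0(A(H)|Z)$. Now $V$ restricts isomorphically to a hyperplane $V' \subseteq H^0(A|Z)$. As $A$ is general, $H^0(A(-H+z)) = 0$ for each $z \in Z$, so the equation of $V'$ involves every point of $Z$. Choose linear forms $\ell_1, \ell_2$ that do not vanish at any point of $Z$ and whose ratio is not constant on $Z$. Then $\ell_1V'$ and $\ell_2V'$ are distinct hyperplanes, and they span $H^0(A(H)|Z)$.

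We can therefore define a vector bundle $M$ on $X$ by the exact sequence
\begin{equation}\label{Eq.Kernel}
0 \lra M \lra V \otimes \OO_X \lra A \lra 0.
\end{equation}
Every twist of this sequence is exact on global sections, and $H^1(\OO_X(mH)) = 0$, so $M$ is ACM. We call it a kernel of \textit{type} $i$. It satisfies
\[ \rk M = ed - i, \qquad \deg M = -ed, \qquad \eps(M) = i. \]

The proof rests on two lemmas. The first says that a subsheaf with small $\eps$ lies in a trivial bundle of almost the same rank.

\begin{lemma}\label{Lem.Span}
Let $M$ be a kernel of either type, and let $F \subseteq M$ be a non-zero subsheaf. For a general hyperplane section $C$ one has
\[ \rk F \ \le \ h^0\big(C, (F|C)^\vee\big) \ \le \ -\deg F, \]
so $\eps(F) \ge 0$. If $\eps(F) \le 1$, then $F \subseteq W \otimes \OO_X$ for a subspace $W \subseteq V$ with $\dim W \le -\deg F$.
\end{lemma}

\noindent The second gives the stability of the kernels, with the margin mentioned in the Introduction.

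\begin{lemma}\label{Lem.Gap}
Let $F \subseteq M$ be a subsheaf with $0 < \rk F < \rk M$.
\begin{itemize}
\item[(i)] One has $\eps(F) \ge 1$. In particular, $M$ is stable.
\item[(ii)] If $M$ has type $1$, $e \ge 2$ and $\rk F \ge \frac{1}{2}\rk M$, then $\eps(F) \ge 2$.
\end{itemize}
\end{lemma}

We postpone the proofs, and draw two consequences. The bundle $M^\vee(-H)$ is stable of negative slope, so $H^0(M^\vee)$ injects into $H^0(M^\vee|C)$. Thus
\begin{equation}\label{Eq.Dual}
h^0(M^\vee) \ \le \ -\deg M \ = \ \rk M + i.
\end{equation}
Next, let $M_0$ be a kernel of type $0$ coming from a curve in $|tH|$. Applying $\Hom(M_0, \cdot\,)$ to \eqref{Eq.Kernel} gives an exact sequence
\[ H^0(M_0^\vee) \otimes V \lra H^0(D, M_0^\vee \otimes A) \lra \Ext^1(M_0, M). \]
The first term has dimension at most $td \cdot \dim V$ by \eqref{Eq.Dual}. The second has dimension at least $td \cdot \dim V + ted$ by Riemann--Roch on $D$. Therefore
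\begin{equation}\label{Eq.Ext}
\dim \Ext^1(M_0, M) \ \ge \ ted.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Given $r \ge 3d^3$, write $r + j = dm$ with $1 \le j \le d$, and then $m = je + t$ with $1 \le t \le j$. Setting $N = ed - 1$, we have
\[ r \ = \ jN + td. \]
Moreover $e > r/d^2 - 1 \ge 3d - 1$, so $N \ge 3d^2 - 1 \ge 2td$.

Let $M_1$ be a kernel of type $1$ coming from a curve $D \in |eH|$ and a line bundle $A$. Let $M_0$ be a kernel of type $0$ coming from a curve in $|tH|$. Their ranks are $N$ and $td$. By \eqref{Eq.Ext} we can choose linearly independent classes $\xi_1, \ldots, \xi_j \in \Ext^1(M_0, M_1)$. They define an extension
\[ 0 \lra M_1 \otimes k^j \lra E \lra M_0 \lra 0, \]
and $E$ is an ACM bundle of rank $r$.

To prove that $E$ is stable, consider the additive function
\[ \delta(F) \ = \ N \cdot \eps(F) - \rk F. \]
For $F \ne 0$ it has the same sign as $\mu(M_1) - \mu(F)$. Lemma \ref{Lem.Gap} has the following consequences.
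\begin{itemize}
\item[(a)] If $F \subseteq M_0$ and $\delta(F) < 0$, then $F = M_0$ off a finite set and $\delta(F) = -td$. Indeed, $\rk F < N$ forces $\eps(F) = 0$, so $F$ has the same rank and degree as $M_0$.
\item[(b)] If $0 \ne F \subseteq M_1$, then either $F = M_1$ off a finite set and $\delta(F) = 0$, or else $\delta(F) > N/2$. Indeed, outside the first case we have either $\eps(F) \ge 2$, or $\eps(F) = 1$ and $\rk F < N/2$.
\end{itemize}

Suppose now that $F \subseteq E$ is a saturated subsheaf with $0 < \rk F < r$ and $\mu(F) \ge \mu(E)$. Since $\mu(E) > \mu(M_1)$, we have $\delta(F) < 0$. Put $F_1 = F \cap (M_1 \otimes k^j)$, and let $F_0$ be the image of $F$ in $M_0$. The standard flag in $k^j$ induces a filtration of $F_1$ whose graded pieces are subsheaves of $M_1$. So $\delta(F_1) \ge 0$ by (b), and hence $\delta(F_0) < 0$. It follows from (a) that $F_0 = M_0$ off a finite set, and that
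\[ \delta(F_1) \ < \ td \ \le \ N/2. \]
By (b) again, each non-zero graded piece of $F_1$ equals $M_1$ off a finite set. Let $s$ be the number of these pieces. Then $s < j$, because $\rk F < r$.

Projection to the corresponding $s$ coordinates gives an injection $F_1 \to M_1^{\oplus s}$ of sheaves with the same rank and degree. The sheaf $F_1$ is saturated in $M_1 \otimes k^j$, hence locally free, so this injection is an isomorphism. As $M_1$ is simple, $F_1 = M_1 \otimes U$ for a proper subspace $U \subseteq k^j$. Pick a non-zero linear form $\lambda = (\lambda_1, \ldots, \lambda_j)$ vanishing on $U$, and consider the extension
\[ 0 \lra M_1 \lra E/(M_1 \otimes \ker \lambda) \lra M_0 \lra 0, \]
whose class is $\sum \lambda_a \xi_a$. The image of $F$ splits it off a finite set, and the splitting extends to all of $X$ since the sheaves are locally free. This contradicts the independence of the $\xi_a$. Thus $E$ is stable.

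It remains to count moduli. Keep $M_0$ fixed, and let $D$, $A$ and the $\xi_a$ vary. The pairs $(D,A)$ depend on
\[ \dim |eH| + g_D \ = \ h^0\big(\OO_D(D)\big) + g_D \ \ge \ e^2d + 1 \]
parameters. Suppose that $E \cong E'$, where $E'$ is built from $M_1'$. The image of the composite $M_1 \to E \cong E' \to M_0$ has $\eps \ge 0$. So its kernel has $\eps \le 1$, and has rank at least $N - td \ge N/2$. By Lemma \ref{Lem.Gap}(ii) the composite vanishes. Hence there is a non-zero map $M_1 \to M_1'$, which by stability is an isomorphism. So $E$ determines $M_1$.

In turn, $A$ is recovered from $M_1$ and the $N$-dimensional subspace $V^\vee \subseteq H^0(M_1^\vee)$. By \eqref{Eq.Dual} this subspace depends on at most $N$ parameters. Therefore the bundles $E$ fill out a locus of dimension at least
\[ e^2d + 1 - N \ > \ e(e-1)d \ > \ \Big(\frac{r}{d^2} - 1\Big)\Big(\frac{r}{d^2} - 2\Big)d \ > \ \frac{r^2}{2d^3}, \]
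where the last step uses $r/d^2 \ge 9$.
\end{proof}

For Lemma \ref{Lem.Span} we need a bound of Clifford type. Inequalities of this kind are well known (compare \cite{PR} and \cite{BGN}), but we include a proof since no semistability is assumed.

\begin{lemma}\label{Lem.Clifford}
Let $G$ be a vector bundle on a smooth projective curve $C$ of genus $g \ge 1$. If $G$ is generically generated by its sections and $H^0(G^\vee) = 0$, then $h^0(G) \le \deg G$.
\end{lemma}

\begin{proof}
Assume first that $G$ is globally generated, of rank $s \ge 1$. Then $s-1$ general sections give an exact sequence
\[ 0 \lra \OO_C^{\oplus(s-1)} \lra G \lra L \lra 0, \]
where $L = \det G$ has positive degree since $G$ is not trivial. As $H^0(G^\vee) = 0$, the $s-1$ extension classes in $H^1(L^{-1}) = H^0(L \otimes \omega_C)^\vee$ are linearly independent. They annihilate $P \cdot H^0(\omega_C)$, where $P \ne 0$ is the image of $H^0(G)$ in $H^0(L)$. A product of non-zero sections is non-zero, and $H^0(\omega_C) \ne 0$. So by Hopf's lemma $P \cdot H^0(\omega_C)$ has dimension at least $\dim P + g - 1$. Therefore
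\[ \dim P + g - 1 \ \le \ (\deg L + g - 1) - (s-1), \]
and $h^0(G) = \dim P + s - 1 \le \deg G$.

In general, let $G' \subseteq G$ be the subsheaf generated by $H^0(G)$. Write $G' = \OO_C^{\oplus a} \oplus G''$ with $H^0(G''^\vee) = 0$. The first case gives $h^0(G) \le a + \deg G'$. The $a$-dimensional space $H^0(G'^\vee)$ injects into the sections of $G'^\vee/G^\vee$, which has length $\deg G - \deg G'$. So $a + \deg G' \le \deg G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem.Span}]
On a dense open set $X_0 \subseteq X$ the sheaf $F$ is a sub-bundle of $V \otimes \OO_X$, with fibres $F(x) \subseteq V$. A general hyperplane section $C$ is smooth, meets $X_0$, differs from $D$, and avoids the points where $F$ is not locally free. Then $F|C \to V \otimes \OO_C$ is injective. So a section of $F|C$ is a vector in $V = H^0(A)$ vanishing on $C \cap D$. Since $H^0(A(-H)) = 0$, we get $H^0(F|C) = 0$.

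Let $W_C \subseteq V$ be the span of the fibres $F(x)$ for $x \in C \cap X_0$. The map $V^\vee \to H^0((F|C)^\vee)$ has rank $\dim W_C$, and its image generically generates $(F|C)^\vee$. By Lemma \ref{Lem.Clifford},
\begin{equation}\label{Eq.Span}
\rk F \ \le \ \dim W_C \ \le \ h^0\big((F|C)^\vee\big) \ \le \ -\deg F.
\end{equation}

Now suppose that $\eps(F) \le 1$. If $F(x)$ is independent of $x$, take $W = F(x)$. Otherwise fix general points $x, y \in X$ and put $W = F(x) + F(y)$, so that $\dim W \ge \rk F + 1$. Three general points of $X$ lie on a general hyperplane section. Indeed, since $n \ge 3$, the non-collinear triples together with a hyperplane containing them form an irreducible variety, which dominates both $X^3$ and $|H|$. Hence for general $z \in X$, \eqref{Eq.Span} gives
\[ \dim\big(W + F(z)\big) \ \le \ -\deg F \ \le \ \rk F + 1. \]
So $F(z) \subseteq W$ and $\dim W \le -\deg F$. In either case $F \subseteq W \otimes \OO_X$.
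\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem.Gap}]
We may assume that $F$ is saturated in $M$ and that $\eps(F) \le 1$. Let $W$ be as in Lemma \ref{Lem.Span}, and put
\[ Q \ = \ (W \otimes \OO_X)/F \ \subseteq \ (V \otimes \OO_X)/F. \]
The natural map $Q \to A$ is non-zero since $W \ne 0$. Its kernel lies in the torsion-free sheaf $M/F$, so the torsion subsheaf $T$ of $Q$ embeds in $A$.

Suppose that $T \ne 0$. Then $c_1(T) = D$, and $Q/T$ is globally generated. Thus $-\deg F = \deg Q \ge ed$, and
\[ \eps(F) \ \ge \ ed - \rk F \ \ge \ i + 1. \]
This gives both assertions. If $T = 0$, then $1 \le \rk Q = \dim W - \rk F \le \eps(F)$, which completes the proof of (i).

For (ii) it remains to exclude the case in which $Q$ is torsion-free of rank one and $\eps(F) = 1$. Here we use the generality of $A$. Let $\mathcal{S} \subseteq \Pic(X)$ consist of $\omega_X(D)$ and of the classes of all effective divisors of degree at most $ed$. This set is finite because $H^1(\OO_X) = 0$. So by a dimension count, a general $A$ is not of the form
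\begin{equation}\label{Eq.Special}
(L|D)(B - B'), \qquad L \in \mathcal{S}, \quad B, B' \ge 0, \quad \deg B + \deg B' < g_D.
\end{equation}
We will show that $A$ does have this form.

Write $N = ed - 1$, so that $\deg A = g_D - 1 + N$, and write
\[ \deg Q \ = \ \dim W \ = \ \rk F + 1 \ = \ N - c. \]
The hypotheses on $\rk F$ say that $c \ge 0$ and $2c + 2 \le N$. The image of $Q \to A$ is $A(-B)$, where $B$ is the base divisor of $W$.

If $\deg B > c$, choose an effective divisor $B_0 \le B$ of degree $c+1$. Then
\[ h^0\big(A(-B_0)\big) \ \ge \ N - c \ > \ \chi\big(A(-B_0)\big). \]
By duality $A = \omega_D(B_0 - B_1)$, where $B_1$ is effective of degree $g_D - N + c$. This is of the form \eqref{Eq.Special}, since $\deg B_0 + \deg B_1 = g_D - N + 2c + 1 < g_D$.

If $\deg B \le c$, consider the line bundle $L = Q^{\vee\vee}$, which belongs to $\mathcal{S}$. The quotient of $Q|D$ by its torsion is $A(-B)$, and it embeds in $L|D$. So $A = (L|D)(B - B')$ with $B'$ effective. Using $e \ge 2$ and \eqref{Eq.Genus}, we find
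\begin{align*}
\deg B + \deg B' \ &= \ e(N-c) - (g_D - 1 + N) + 2\deg B \\
&\le \ (e-1)N + 1 - g_D \ < \ g_D.
\end{align*}
So $A$ is again of the form \eqref{Eq.Special}. This contradiction proves (ii).
\end{proof}

\section{Complements}

We now prove Corollary \ref{CorB} and Proposition \ref{PropC}, and then list what is left open.

\subsection{The Classification}

A smooth surface of minimal degree is a plane, the Veronese surface or a rational normal scroll. The first two have finitely many indecomposable ACM bundles up to twist (see \cite{EH}). ACM bundles on scrolls are studied in detail in \cite{FM}; all we need is the following.

\begin{lemma}\label{Lem.Scroll}
A stable ACM bundle on a smooth rational normal surface scroll has rank one.
\end{lemma}

\begin{proof}
Let $p : X \to \PP^1$ be the ruling and $\Lambda$ a fibre, so that $\Lambda \cdot H = 1$ and $K_X \cdot H = -d-2$. Suppose that $E$ is stable and ACM of rank at least two. After twisting by a multiple of $H$ we may assume that $-d-1 \le \mu(E) \le -1$. Stability and Serre duality give
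\[ H^0\big(E(\Lambda)\big) \ = \ H^2\big(E(-\Lambda)\big) \ = \ 0. \]
Hence $H^0(E) = H^2(E) = 0$, and since $E$ is ACM it has no cohomology at all. The sequence
\[ 0 \lra E(-\Lambda) \lra E^{\oplus 2} \lra E(\Lambda) \lra 0 \]
now shows that $E(\Lambda)$ has no cohomology either. Twisting this sequence, we get the same for $E(m\Lambda)$ for every $m \ge 0$. Therefore $p_*E = R^1p_*E = 0$, so $E(H)$ is trivial on every fibre. It is then pulled back from $\PP^1$ and splits, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorB}]
An ACM surface is linearly normal and has $H^1(\OO_X(mH)) = 0$ for all $m$. So the first assertion follows from Theorem \ref{ThmA} and the discussion above.

For the second, let $M$ and $M'$ be kernels of type $0$ coming from two different hyperplane sections. By \eqref{Eq.Dual}, the cokernel of $M \to H^0(M^\vee)^\vee \otimes \OO_X$ is the sheaf $A$ that defines $M$, and likewise for $M'$. So $M$ and $M'$ are non-isomorphic stable bundles of the same slope. They are therefore simple, and $\Hom(M,M') = \Hom(M',M) = 0$. By \eqref{Eq.Ext} there are three independent classes $\xi_1, \xi_2, \xi_3 \in \Ext^1(M',M)$. To a representation $u_1, u_2, u_3 : U' \to U$ of the Kronecker quiver, attach the extension of $M' \otimes U'$ by $M \otimes U$ with class $\sum \xi_a \otimes u_a$. As in \cite[\S 3]{FP}, this defines an exact functor to ACM bundles. By the vanishing just noted, a map between two such extensions is the same thing as a pair of linear maps compatible with the extension classes. So the functor is fully faithful.
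\end{proof}

\begin{remark}[Size of the families]\label{Rmk.Growth}
On a given surface, the stable ACM bundles $E$ of rank $r$ depend on $O(r^2)$ parameters. Indeed, let $\pi : X \to \PP^2$ be a finite linear projection. By Horrocks' theorem $\pi_*E$ is a sum of $dr$ line bundles $\OO_{\PP^2}(-a)$. Stability gives $H^0(E(mH)) = 0$ if $\mu(E) + md < 0$, and $H^2(E(mH)) = 0$ if $\mu(E) + md > K_X \cdot H$. So the integers $a$ lie in an interval of length $3 + (K_X \cdot H)/d$. Finally, $E$ is determined by the $n+1$ maps $\pi_*E \to \pi_*E(1)$ given by the coordinates, and these are $dr \times dr$ matrices of forms of bounded degree.
\end{remark}

\subsection{Higher Dimensions}

We use the theorem of Herzog, Ulrich and Backelin \cite{HUB} that every smooth hypersurface in a projective space carries an Ulrich bundle.

\begin{proof}[Proof of Proposition \ref{PropC}]
Let $s = \dim X$, and compute degrees with $H^{s-1}$. A general curve section $C$ of $X$ is linearly normal and not of minimal degree, so it has positive genus. Let $T$ be an Ulrich bundle on $X$, and let $\pi : X \to \PP^s$ be a finite linear projection with $\pi_*T$ trivial. Choose a smooth hypersurface $Y \subseteq \PP^s$ of degree $e$, an Ulrich bundle $T'$ on $Y$, and a finite linear projection $p : Y \to \PP^{s-1}$ with $p_*T'$ trivial. Put $q = p \circ \pi : \pi^{-1}(Y) \to \PP^{s-1}$. By the projection formula, $q_*(T \otimes \pi^*T')$ is a trivial bundle.

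Among the non-zero subsheaves $A \subseteq T \otimes \pi^*T'$ with $q_*A$ trivial, take one for which $N = \rk q_*A$ is minimal. Then $N \ge e$, since $\pi_*A$ is a non-zero torsion-free sheaf on $Y$. The module $\bigoplus_m H^0(A(mH))$ is Cohen--Macaulay of dimension $s$, and is generated by the $N$-dimensional space $V = H^0(A)$. Therefore the kernel $M$ of $V \otimes \OO_X \to A$ is an ACM bundle of rank $N$ and degree $-N$. We claim that it is stable.

The $s-1$ linear forms defining $C$ are a regular sequence on the module of $A$, and the quotient has positive depth. So $V$ injects into $H^0(A|C)$, and \eqref{Eq.Span} holds for every non-zero $F \subseteq M$ by the same proof as before. Suppose that $F$ is saturated and $\mu(F) \ge -1$. Then $\dim W_C = \rk F = -\deg F$. Two general points of $X$ lie on a general curve section, so $F \subseteq W \otimes \OO_X$ for a subspace $W$ of dimension $\rk F$. The torsion sheaf $Q = (W \otimes \OO_X)/F$ embeds in $A$. Its direct image $q_*Q \subseteq V \otimes \OO_{\PP^{s-1}}$ contains $W \otimes \OO_{\PP^{s-1}}$, and has rank $-\deg F = \dim W$. So $q_*Q = W \otimes \OO_{\PP^{s-1}}$, and the minimality of $N$ gives $\rk F = N$. Thus $M$ is stable of rank at least $e$, and $e$ was arbitrary.
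\end{proof}

\subsection{Some Questions}

We have not tried to optimize the bound $3d^3$. The kernels themselves already give stable ACM bundles of every positive rank congruent to $0$ or $-1$ modulo $d$.

\begin{problem}
Does a surface as in Theorem \ref{ThmA} carry a stable ACM bundle of every rank $r \ge d-1$?
\end{problem}

The construction starts from a sheaf on a divisor that is Ulrich or very nearly so. On curves such sheaves always exist, and this is why Theorem \ref{ThmA} needs no further hypothesis. We do not know what should replace them in general.

\begin{problem}
Does Proposition \ref{PropC} remain true without the assumption that $X$ carries an Ulrich bundle?
\end{problem}

\begin{thebibliography}{99}

\bibitem{An1} C. Anghel, \textit{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.

\bibitem{An2} C. Anghel, \textit{Polarized varieties without arithmetically Cohen--Macaulay bundles and section rings without graded maximal Cohen--Macaulay modules in characteristic zero}, arXiv:2609.15589.

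\bibitem{AFO} M. Aprodu, G. Farkas and A. Ortega, \textit{Minimal resolutions, Chow forms and Ulrich bundles on $K3$ surfaces}, J. Reine Angew. Math. \textbf{730} (2017).

\bibitem{BH} E. Ballico and S. Huh, \textit{Representation type of surfaces in $\PP^3$}, arXiv:1807.08916.

\bibitem{BHP} E. Ballico, S. Huh and J. Pons-Llopis, \textit{ACM vector bundles on projective surfaces of nonnegative Kodaira dimension}, Internat. J. Math. (2021), arXiv:1807.08918.

\bibitem{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, \textit{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. \textbf{6} (1997).

\bibitem{CH} M. Casanellas and R. Hartshorne, \textit{ACM bundles on cubic surfaces}, J. Eur. Math. Soc. \textbf{13} (2011), 709--731.

\bibitem{CKM} E. Coskun, R. Kulkarni and Y. Mustopa, \textit{The geometry of Ulrich bundles on del Pezzo surfaces}, J. Algebra \textbf{375} (2013).

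\bibitem{CoH} I. Coskun and J. Huizenga, \textit{Brill--Noether problems, Ulrich bundles and the cohomology of moduli spaces of sheaves}, Mat. Contemp. \textbf{47} (2020).

\bibitem{ELM} L. Ein, R. Lazarsfeld and Y. Mustopa, \textit{Stability of syzygy bundles on an algebraic surface}, Math. Res. Lett. \textbf{20} (2013).

\bibitem{EH} D. Eisenbud and J. Herzog, \textit{The classification of homogeneous Cohen--Macaulay rings of finite representation type}, Math. Ann. \textbf{280} (1988).

\bibitem{Fa} D. Faenzi, \textit{Ulrich bundles on $K3$ surfaces}, Algebra Number Theory \textbf{13} (2019).

\bibitem{FM} D. Faenzi and F. Malaspina, \textit{Surfaces of minimal degree of tame representation type and mutations of Cohen--Macaulay modules}, Adv. Math. \textbf{310} (2017).

\bibitem{FP} D. Faenzi and J. Pons-Llopis, \textit{The Cohen--Macaulay representation type of projective arithmetically Cohen--Macaulay varieties}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Article 8.

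\bibitem{HUB} J. Herzog, B. Ulrich and J. Backelin, \textit{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991).

\bibitem{La} R. Lazarsfeld, \textit{Brill--Noether--Petri without degenerations}, J. Differential Geom. \textbf{23} (1986).

\bibitem{PR} K. Paranjape and S. Ramanan, \textit{On the canonical ring of a curve}, in Algebraic Geometry and Commutative Algebra, Vol.~II, Kinokuniya, Tokyo, 1988.

\bibitem{MAD} \textit{ACM bundles on varieties of maximal Albanese dimension}, preprint, arXiv:2612.09578.

\end{thebibliography}

\end{document}
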